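\documentclass[12pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Row-Hamiltonian Latin squares from the powers of $-2$,\\ and the orders of Falconer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin square is \emph{row-Hamiltonian} if any two of its rows differ by a single cycle. Allsop and Wanless found squares that are row-Hamiltonian and column-Hamiltonian, but not symbol-Hamiltonian, for the prime orders $p>3$ modulo which $-2$ is a quadratic residue. We show that it is enough for $-2$ not to be a primitive root. If $-2$ generates a subgroup of index $k>1$, then there are at least $2^{k-5}/k$ isotopism classes of such squares. It follows that the number of perfect $1$-factorisations of $K_{n,n}$, up to isomorphism, is not bounded by any polynomial in $n$. We also prove that a positive integer $n$ is the order of the smallest non-trivial member of some Falconer variety if and only if $n\ge7$.
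\end{abstract}

\section{Introduction}\label{s:intro}

We regard a Latin square $L$ as a set of (row, column, symbol) triples, and write $L(x,y)$ for the symbol in row $x$ and column $y$. Relabelling the rows, columns and symbols independently gives a square \emph{isotopic} to $L$. Reordering the three coordinates gives the six \emph{conjugates} of $L$.

Two distinct rows $x,x'$ determine the permutation $L(x,y)\mapsto L(x',y)$ of the symbols, whose cycles are called \emph{row cycles}. If every pair of rows has just one row cycle, then $L$ is \emph{row-Hamiltonian}. The terms \emph{column-Hamiltonian} and \emph{symbol-Hamiltonian} are defined by passing to conjugates. The number $\nu(L)$ of row-Hamiltonian conjugates of $L$ is twice the number of these three properties that $L$ has~\cite{W99}. Squares with $\nu=6$ are called \emph{atomic}.

Allsop and Wanless~\cite{AW} gave the first infinite family with $\nu=4$. It has one member for each prime $p>3$ with $p\equiv1,3\bmod 8$, that is, for each prime $p>3$ modulo which $-2$ is a square. Our first main result weakens this hypothesis and produces many squares of the same order.

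\begin{thm}\label{t:main}
Let $p>3$ be a prime for which $-2$ is not a primitive root, and let $k>1$ be the index of $\langle-2\rangle$ in $\Z_p^*$. Then there is a Latin square of order $p$ with $\nu=4$. Moreover, the number of isotopism classes of such squares is at least $2^{k-5}/k$.
\end{thm}

The orders in~\cite{AW} are those for which $k$ is even, and they make up half of the primes. The primes in Theorem~\ref{t:main} have lower density at least $1-0.3739\ldots>0.626$, where $0.3739\ldots$ is Artin's constant (see~\cite{Hooley,Moree}; this inequality is unconditional). The first primes with $k>1$ odd are $31$, $109$, $127$, $151$ and $157$. We do not settle the primes for which $-2$ is a primitive root; see \S\ref{s:conc}.

\begin{cor}\label{c:many}
For every constant $C$ there are infinitely many primes $p$ with more than $p^C$ isotopism classes of Latin squares of order $p$ with $\nu=4$, and more than $p^C$ isomorphism classes of perfect $1$-factorisations of $K_{p,p}$.
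\end{cor}

Our second main result concerns loops, which are quasigroups with an identity element. A \emph{loop variety} is the class of all loops satisfying some set of identities. Following~\cite{AW}, it is a \emph{Falconer variety} if it has a member with more than one element, contains no group with more than one element, and contains all loops isotopic to its members. Falconer~\cite{Falconer} asked whether there is such a variety. The answer in~\cite{AW} is that there is one whose smallest non-trivial member has order $p$, for each prime $p>3$ with $p\equiv1,3\bmod8$. We determine all the finite orders that can occur.

\begin{thm}\label{t:falc}
Let $n$ be a positive integer. There is a Falconer variety whose smallest non-trivial member has order $n$ if and only if $n\ge7$.
\end{thm}

Earlier work is reviewed in \S\ref{s:back}. Theorem~\ref{t:main} and Corollary~\ref{c:many} are proved in \S\ref{s:main}, and Theorem~\ref{t:falc} is proved in \S\ref{s:falc}. We end in \S\ref{s:conc} with the cases that remain open.

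\section{Motivation and background}\label{s:back}

Each row of a Latin square of order $n$ matches the columns with the symbols, so the rows form a $1$-factorisation of $K_{n,n}$. The row cycles of two rows correspond to the components of the union of their matchings. Thus the square is row-Hamiltonian exactly when the $1$-factorisation is \emph{perfect}, meaning that all these unions are Hamiltonian cycles. Two squares give isomorphic $1$-factorisations exactly when one is isotopic to the other or to its $(1,3,2)$-conjugate~\cite{AW11}.

Perfect $1$-factorisations of $K_{n,n}$ are conjectured to exist for all odd $n$, but the known infinite families have $n\in\{p,2p-1,p^2\}$ with $p$ prime~\cite{AW11}. Cheng and Sgueglia~\cite{CS} recently proved an approximate form of Kotzig's conjecture for complete graphs, in which $o(n)$ of the $1$-factors are exempt from the Hamiltonian condition. Little is known about the number of perfect $1$-factorisations. The fastest growth that we know to have been proved for $K_{n,n}$ is due to Bryant, Maenhaut and Wanless~\cite{BMW02}, and is polynomial. Their family has $(p-1)/2$ non-isomorphic members when $n=p^2$.

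Squares with $\nu=4$ are scarcer still. There are none of order below $11$, and the census in~\cite{AW11} finds just $12$ of order $11$, up to isotopy and conjugacy. That paper records the family behind the following theorem as the only infinite family known.

\begin{thm}[\cite{AW}]\label{t:AW}
If $p>3$ is a prime and $p\equiv1,3\bmod8$, then some Latin square of order $p$ has $\nu=4$.
\end{thm}

Apart from order $19$, the square used in~\cite{AW} has entry $2x-y$ in cell $(x,y)$ if $y-x$ is a quadratic residue, and entry $2y-x$ otherwise. We keep these two formulae and replace the quadratic residues by an arbitrary union of cosets of $\langle-2\rangle$. Building Latin squares from cosets in this way is a standard use of cyclotomic orthomorphisms~\cite{W05,CHN}. What is new is that all of the resulting squares are row-Hamiltonian. The proof in~\cite{AW} reduces a matrix over $\Z_2$ in three stages, starting from runs of consecutive residues or non-residues. We take from it the idea of comparing a run with its image under multiplication by $-2$, but we argue directly with the row cycles. Theorem~\ref{t:AW} itself is needed only to supply a non-atomic example when $k\in\{2,4\}$.

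A subsquare of a Latin square of order $n$ is \emph{proper} if its order lies strictly between $1$ and $n$. A square with no proper subsquare is called $N_\infty$. Every row-Hamiltonian square is $N_\infty$, since two rows of a subsquare contain a row cycle. For Theorem~\ref{t:falc} we use the following two results.

\begin{thm}[\cite{AWN}]\label{t:Ninf}
An $N_\infty$ Latin square of order $n$ exists if and only if $n\notin\{4,6\}$.
\end{thm}

\begin{thm}[\cite{W99} for $p=7$, and \cite{BMW06} for $p\ge11$]\label{t:two}
For each prime $p\ge7$, the graph $K_{p,p}$ has at least two non-isomorphic perfect $1$-factorisations.
\end{thm}

\section{Row-Hamiltonian Latin squares}\label{s:main}

Throughout this section $p>3$ is prime, $H=\langle-2\rangle\le\Z_p^*$, and $k=(p-1)/|H|$. A set $S\subseteq\Z_p^*$ is \emph{admissible} if $-2S=S$. The admissible sets are the $2^k$ unions of cosets of $H$. For admissible $S$, define an array $L_S$ with rows and columns indexed by $\Z_p$ by
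\[
L_S(x,y)=\begin{cases}
2x-y&\text{if }y-x\in S,\\
2y-x&\text{otherwise.}
\end{cases}
\]
The two formulae agree precisely when $x=y$. We have $L_S(x,y)=x+f_S(y-x)$, where $f_S(d)=-d$ for $d\in S$ and $f_S(d)=2d$ for $d\notin S$.

\begin{lem}\label{l:basic}
Let $S$ be admissible.
\begin{enumerate}
\item[(i)] The transpose of $L_S$ is $L_{S'}$, where $S'=\Z_p^*\setminus(-S)$ is admissible.
\item[(ii)] $L_S$ is a Latin square.
\item[(iii)] For $c\in\Z_p^*$ and $t\in\Z_p$, applying $x\mapsto cx+t$ to all three coordinates takes $L_S$ to $L_{cS}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (iii) follow at once from the definition. The map $f_S$ takes $S$ onto $-S$, and takes $\Z_p\setminus S$ onto $2(\Z_p\setminus S)=-(\Z_p\setminus S)$. So each row of $L_S$ is a permutation of $\Z_p$. By (i), so is each column.
\end{proof}

\subsection{Proving that $L_S$ is row-Hamiltonian}

The next lemma is the main step. It is stated over the integers so that intervals do not wrap around.

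\begin{lem}\label{l:key}
Let $A\subseteq\Z$ be a non-empty set such that $A+p=A$, and such that $y\in A$ if and only if $-2y\in A$. Let $u$ and $v$ be functions on $\Z$ of period $p$ which satisfy
\begin{align}
u(y)&=v(y), & u(y+1)&=v(y-1) &&\text{for }y\notin A,\label{e:out}\\
u(y)&=v(-2y), & u(y+1)&=v(-2y-1) &&\text{for }y\in A.\label{e:in}
\end{align}
Then $u$ and $v$ are the same constant function.
\end{lem}

\begin{proof}
A \emph{gap} is an interval $J=[a,b]$ whose ends $a<b$ are consecutive elements of $A$. We call it \emph{odd} or \emph{even} according to the parity of its length $b-a$, which is at most $p$. Put
\[
U^-(J)=u(a+1),\qquad U^+(J)=u(b),\qquad V^-(J)=v(a),\qquad V^+(J)=v(b-1).
\]
These values are unchanged when $J$ is translated by $p$. The numbers $u(y)$ for $a<y\le b$ and $v(y)$ for $a\le y<b$ fall into two sequences,
\[
v(a),\,u(a+2),\,v(a+2),\,u(a+4),\dots\quad\text{and}\quad u(a+1),\,v(a+1),\,u(a+3),\,v(a+3),\dots
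\]
By \eqref{e:out}, both sequences are constant. It therefore suffices to show that $U^\pm$ and $V^\pm$ take one common value on all gaps. Looking at where the sequences end, we obtain
\begin{align}
U^-(J)&=U^+(J), & V^-(J)&=V^+(J) &&\text{if $J$ is odd},\label{e:odd}\\
U^-(J)&=V^+(J), & V^-(J)&=U^+(J) &&\text{if $J$ is even}.\label{e:even}
\end{align}

Call an interval $[c,c']$ with ends $c<c'$ in $A$ \emph{doubled} if $c'-c$ is even and no element of $A$ in its interior is at even distance from $c$. If $J=[a,b]$ is a gap, then $-2J=[-2b,-2a]$ is doubled, because $-2y\notin A$ for $a<y<b$. Conversely, suppose that $[c,c']$ is doubled. Since $p$ is odd, we can translate by $p$ if necessary to make $c$ even. Then $[c,c']=-2J$ for the gap $J=[-c'/2,-c/2]$, which has half the length. If $K$ and $K'$ are the first and last gaps in $-2J$, then \eqref{e:in} says that
\begin{equation}\label{e:link}
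U^+(J)=V^-(K),\qquad U^-(J)=V^+(K').
\end{equation}

\emph{Step 1: every gap has $U^-=U^+$ and $V^-=V^+$.} We use induction on the length. Odd gaps are covered by \eqref{e:odd}. An even gap $K$ is doubled, so we may assume that $K=-2J$ for a shorter gap $J$. By \eqref{e:link} and induction, $V^-(K)=U^+(J)=U^-(J)=V^+(K)$. Now \eqref{e:even} shows that all four values on $K$ agree. We may thus drop the superscripts, and we have also proved that
\begin{equation}\label{e:UV}
U(K)=V(K)\quad\text{for every even gap }K.
\end{equation}

\emph{Step 2: $V$ takes a single value $\gamma$ on the odd gaps.} Odd gaps exist, because the lengths of the gaps in one period add up to $p$. Let $K$ be an odd gap and let $K'$ be the next odd gap to its right. All gaps between them are even, so the interval from the left end of $K$ to the right end of $K'$ is doubled. We may assume that it equals $-2J$ for a gap $J$. Then $V(K)=U(J)=V(K')$ by \eqref{e:link}.

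\emph{Step 3: $U(J)=\gamma$ for every gap $J$.} Otherwise, choose a longest gap $J$ with $U(J)\ne\gamma$. Let $K$ be the first gap in $-2J$. By \eqref{e:link} we have $V(K)=U(J)\ne\gamma$, so $K$ is even by Step~2. Since $-2J$ is doubled, this forces $K=-2J$. Hence $K$ is longer than $J$, and $U(K)=V(K)\ne\gamma$ by \eqref{e:UV}. This contradicts the choice of $J$.

Finally, Step 3 and \eqref{e:UV} show that $V=\gamma$ on the even gaps as well.
\end{proof}

\begin{thm}\label{t:ham}
For every admissible $S$, the square $L_S$ is row-Hamiltonian and column-Hamiltonian.
\end{thm}

\begin{proof}
By parts (i) and (iii) of Lemma~\ref{l:basic}, it is enough to consider rows $0$ and $1$ of $L_S$, for all admissible $S$. Form the bipartite graph on the columns and symbols whose edges are given by these two rows. For $y\in\Z$, let $u(y)$ be the component containing column $y\bmod p$, and let $v(y)$ be the component containing symbol $-y\bmod p$. Let $A$ be the set of integers whose residues are not in $S$. This set contains $0$ and satisfies the hypotheses of Lemma~\ref{l:key}.

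If $y\notin A$, then $L_S(0,y)=-y$ and $L_S(1,y+1)=1-y$. If $y\in A$, then $L_S(0,y)=2y$ and $L_S(1,y+1)=2y+1$. These statements give \eqref{e:out} and \eqref{e:in}. Hence the graph is connected.
\end{proof}

\subsection{Proving that $\nu(L_S)=4$ for suitable $S$}

It remains to choose $S$ so that $L_S$ is not symbol-Hamiltonian. The following short symbol cycle was found in~\cite{AW} in the case of quadratic residues.

\begin{lem}\label{l:three}
Let $S$ be admissible. Suppose that $(t_0,t_1,t_2,t_3,t_4)$ is an arithmetic progression in $\Z_p$ with $t_1,t_2,t_3\in S$ and $t_0,t_4\notin S$. Then $\nu(L_S)=4$.
\end{lem}

\begin{proof}
The common difference $d$ is non-zero. We claim that $L_S$ contains the triples
\[
\begin{array}{lll}
(t_2,\,2t_2,\,0),&(t_3,\,2t_3,\,0),&(t_4,\,t_4/2,\,0),\\
(t_3,\,2t_2,\,2d),&(t_4,\,2t_3,\,2d),&(t_2,\,t_4/2,\,2d).
\end{array}
\]
Indeed, the values of $y-x$ are $t_2,t_3,-t_4/2$ in the first line and $t_1,t_2,-t_0/2$ in the second. In each line the first two lie in $S$ and the third does not, and the claim follows from the definition of $L_S$. So the symbols $0$ and $2d$ form a symbol cycle of length $3<p$. Now apply Theorem~\ref{t:ham}.
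\end{proof}

\begin{defin}
An arithmetic progression $(t_0,\dots,t_4)$ of elements of $\Z_p^*$ is \emph{good} if neither $t_0$ nor $t_4$ lies in $t_1H\cup t_2H\cup t_3H$.
\end{defin}

Given a good progression, Lemma~\ref{l:three} applies to every admissible set that contains the cosets of the three middle terms and omits the cosets of the two ends.

\begin{lem}\label{l:large}
If $k\ge6$, then there is a good progression.
\end{lem}

\begin{proof}
There are $p-5=k|H|-4$ values of $t$ for which $(t,t+1,\dots,t+4)$ has no zero term. For $i\in\{0,4\}$ and $j\in\{1,2,3\}$, the map $t\mapsto(t+i)/(t+j)$ is injective and never takes the value $1$. So its value lies in $H$ for at most $|H|-1$ choices of $t$. As $6(|H|-1)<k|H|-4$, some $t$ gives a good progression.
\end{proof}

\begin{lem}\label{l:oddk}
If $k>1$ is odd, then there is a good progression.
\end{lem}

\begin{proof}
Since $-2$ is a primitive root modulo $5$ and modulo $7$, we have $p\ge11$. Write the group $\Z_p^*/H$ additively, and let $\chi(m)$ be the class of an integer $m$ coprime to $p$. This group has odd order, so $\chi(-1)=0$ and hence $\chi(2)=0$. Put $a=\chi(3)$.

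Let $q$ be the least integer with $0<q<p$ that is coprime to $6$ and has $\chi(q)\ne0$. To see that $q$ exists when $a=0$, remove all factors $2$ and $3$ from an element of $\{1,\dots,p-1\}$ outside $H$. When $a\ne0$, remove all factors $2$ from $p-3$. By minimality, $q$ is a prime with $q\ge5$, and
\begin{equation}\label{e:small}
\chi(\pm2^i3^jm)=ja\quad\text{whenever $0<m<q$ and $\gcd(m,6)=1$.}
\end{equation}
If $e\equiv q\bmod4$, we write $P(e)$ for the progression of integers
\[
\Big(e,\ \frac{3e+q}4,\ \frac{e+q}2,\ \frac{e+3q}4,\ q\Big).
\]

\emph{Case 1: $a=0$.} Let $r$ be the least positive integer not divisible by $q$ with $\chi(r)\ne0$. Since $p-q$ is such an integer, $r<p$. By minimality $r$ is coprime to $6$, so $r>q$. Choose $e=\pm r$ with $e\equiv q\bmod4$. The middle terms of $P(e)$ are smaller than $r$ in absolute value and are not divisible by $q$. So they have class $0$, while the ends do not. Thus $P(e)$ is good.

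In the remaining cases $a\ne0$, so $0$, $a$ and $2a$ are distinct.

\emph{Case 2: $a\ne0$ and $q=5$.} If $\chi(7)\ne0$, then $(4,5,6,7,8)$ is good. If $\chi(7)=0$ and $\chi(5)\ne a$, then $(5,6,7,8,9)$ has classes $(\chi(5),a,0,0,2a)$ and is good. If $\chi(7)=0$ and $\chi(5)=a$, then $(6,7,8,9,10)$ has classes $(a,0,0,2a,a)$ and is good.

\emph{Case 3: $a\ne0$, $q\ge7$ and $\chi(q)\ne a$.} Choose $e=\pm9$ with $e\equiv q\bmod4$. The middle terms of $P(e)$ are smaller than $q$ in absolute value. This is clear for $q\ge11$, and for $q=7$ they are $-5,-1,3$. The first two middle terms are not divisible by $3$, and the third is divisible by $3$ but not by $9$. By \eqref{e:small}, $P(e)$ has classes $(2a,0,0,a,\chi(q))$, so it is good.

\emph{Case 4: $a\ne0$, $q\ge7$ and $\chi(q)=a$.} Define $m$ by the following table, whose last line records the least prime $q\ge7$ in the given classes.
\[
\begin{array}{c|cccc}
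q\bmod 9&1&2&4,7&5,8\\ \hline
m&4&-1&1&2\\
q\ge&19&11&7&17
\end{array}
\]
Then $\chi(m)=0$, and $q-m$ is divisible by $3$ but not by $9$. Consider the progression
\[
\big(-12m,\ \ q-9m,\ \ 2(q-3m),\ \ 3(q-m),\ \ 4q\big).
\]
If $m>0$, then $9m<2q$, so $q-9m$, $q-3m$ and $q-m$ are smaller than $q$ in absolute value. If $m=-1$, then these three numbers are positive, even and smaller than $2q$. In both situations \eqref{e:small} shows that the classes are $(a,0,0,2a,a)$. So the progression is good.
\end{proof}

\begin{ex}
For $p=31$ we have $H=\{\pm1,\pm2,\pm4,\pm8,\pm16\}$ and $k=3$. The progression $(4,5,6,7,8)$ is good, so $\nu(L_S)=4$ for $S=\Z_{31}^*\setminus H$. Symbols $0$ and $2$ form a cycle in rows $6,7,8$ and columns $4,12,14$.
\end{ex}

\subsection{Counting Latin squares with $\nu=4$}

We will use the fact that the addition table of $\Z_p$ is atomic. The squares $L_S$ with $S=\varnothing$ or $S=\Z_p^*$ are isotopic to this table.

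\begin{lem}\label{l:iso}
Let $S$ and $S'$ be admissible. If $\nu(L_S)=4$ and $L_{S'}$ is isotopic to $L_S$, then $S'=cS$ for some $c\in\Z_p^*$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of isotopisms from $L_{S'}$ to itself. It contains the group $T$ of order $p$ generated by $(x,y,z)\mapsto(x+1,y+1,z+1)$.

Suppose that $\Gamma$ has a subgroup of order $p^2$. This subgroup cannot act faithfully on the $p$ rows, so some element of order $p$ fixes every row. Such an element fixes every column if and only if it fixes every symbol, so it acts as a $p$-cycle on both. After relabelling the columns and symbols, we obtain a square $L$ with $L(x,y+1)=L(x,y)+1$ for all $x,y$. Thus $L_{S'}$ is isotopic to the addition table of $\Z_p$, contradicting $\nu(L_{S'})=4$. Hence $T$ is a Sylow $p$-subgroup of $\Gamma$.

An isotopism from $L_S$ to $L_{S'}$ conjugates $T$ to a Sylow $p$-subgroup of $\Gamma$. By Sylow's theorem, we can choose it to normalise $T$. It then has the form
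\[
(x,y,z)\mapsto(cx+s_1,\ cy+s_2,\ cz+s_3)
\]
with $c\ne0$. By Lemma~\ref{l:basic}(iii), the graph of $f_{S'}$ in $\Z_p^2$ is the translate of the graph of $f_{cS}$ by $w=(s_2-s_1,s_3-s_1)$. Both graphs lie in the union of the two lines through the origin with slopes $-1$ and $2$. As $S\notin\{\varnothing,\Z_p^*\}$, the graph of $f_{cS}$ has at least $|H|+1\ge3$ points on each of these lines. Any other line meets their union in at most two points. So translation by $w$ preserves both lines, which gives $w=0$ and $S'=cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $k\in\{2,4\}$, then $-2$ is a square modulo $p$, and existence follows from Theorem~\ref{t:AW}. For every other $k>1$, existence follows from Lemmas~\ref{l:three}, \ref{l:large} and~\ref{l:oddk}. This also gives the lower bound when $k\le5$, since then $2^{k-5}/k<1$.

Let $k\ge6$ and fix a good progression. Its terms lie in at most five cosets of $H$, so at least $2^{k-5}$ admissible sets $S$ satisfy the hypothesis of Lemma~\ref{l:three}. The set $cS$ depends only on $S$ and $cH$. So, by Lemma~\ref{l:iso}, at most $k$ of the corresponding squares lie in any one isotopism class.
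\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:many}]
Let $p$ be the largest prime factor of $2^m-1$. Stewart~\cite{Stewart} proved that
\[
\frac pm>\exp\Big(\frac{\log m}{104\log\log m}\Big)
\]
for all sufficiently large $m$. Hence $\log p=\log m+\log(p/m)=o(p/m)$ as $m\to\infty$. Since $(-2)^{2m}\equiv1\bmod p$, we have $k\ge(p-1)/(2m)$, and so $k/\log p\to\infty$. Thus $2^{k-6}/k>p^C$ for all large $m$. The result follows from Theorem~\ref{t:main}, because each isomorphism class of $1$-factorisations arises from at most two isotopism classes of squares.
\end{proof}

\section{Falconer varieties}\label{s:falc}

We treat a loop as an algebra with multiplication, left division $\backslash$ and right division $/$. Its identity element is $x/x$. For elements $a,b$ of a loop $Q$, let $Q_{a,b}$ be the loop on the same set with product
\[
x\circ y=(x/b)(a\backslash y).
\]
Its identity element is $ab$, and its divisions are $a((x/b)\backslash y)$ and $(x/(a\backslash y))b$. It is isotopic to $Q$, and it is well known that every loop isotopic to $Q$ is isomorphic to some $Q_{a,b}$~\cite{Albert}.

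Fix a Latin square $L$ of order $n>1$. Let $\K$ be the finite set of loops on $\{1,\dots,n\}$ whose tables are isotopic to $L$. Let $\V(L)$ be the variety defined by all identities that hold throughout $\K$. By Birkhoff's theorem, $\V(L)$ consists of the homomorphic images of subloops of direct products of members of $\K$. Since $\K$ is a finite set of finite loops, finite products suffice for the finitely generated members of $\V(L)$ (see~\cite[Ch.~II, \S\S10--11]{BS}).

The next two lemmas use standard arguments from universal algebra, the first being in the spirit of~\cite{Falconer}. The point is to apply them to $N_\infty$ squares.

\begin{lem}\label{l:closed}
Every loop isotopic to a member of $\V(L)$ belongs to $\V(L)$.
\end{lem}

\begin{proof}
Let $\phi:M\to Q$ be a surjective homomorphism, where $M$ is a subloop of $\prod_iK_i$ and each $K_i\in\K$. Given $a,b\in Q$, choose preimages $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$ in $M$. The formulae above show that $M_{\alpha,\beta}$ is a subloop of $\prod_i(K_i)_{\alpha_i,\beta_i}$, and that $\phi$ is a homomorphism from $M_{\alpha,\beta}$ onto $Q_{a,b}$. Each $(K_i)_{\alpha_i,\beta_i}$ lies in $\K$, so $Q_{a,b}\in\V(L)$.
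\end{proof}

\begin{lem}\label{l:contains}
If $L$ is $N_\infty$, then every non-trivial member of $\V(L)$ has a subloop isomorphic to a member of $\K$.
\end{lem}

\begin{proof}
A subloop gives a subsquare, so no member of $\K$ has a non-trivial proper subloop.

Let $Q\in\V(L)$ be non-trivial. Passing to a subloop, we may assume that $Q$ is finitely generated. So there is a surjective homomorphism $\phi:M\to Q$, where $M$ is a subloop of $K_1\times\dots\times K_r$ and each $K_i\in\K$. For $0\le i\le r$, let $M_i$ be the subloop of elements of $M$ whose first $i$ coordinates are identity elements. As $\phi(M_0)=Q$ and $\phi(M_r)$ is trivial, there is an $i$ for which $\phi(M_{i-1})$ is non-trivial and $\phi(M_i)$ is trivial.

Let $\pi:M_{i-1}\to K_i$ be the projection. If $\pi(x)=\pi(y)$, then $x\backslash y\in M_i$, and hence $\phi(x)=\phi(y)$. Therefore $\phi$ induces a homomorphism $\psi:\pi(M_{i-1})\to Q$ with non-trivial image. Its domain is a non-trivial subloop of $K_i$, so it is $K_i$. Its kernel is a proper subloop of $K_i$, so it is trivial. Thus $\psi$ embeds $K_i$ in $Q$.
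\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:falc}]
Let $n\ge7$. We claim that some $N_\infty$ square $L$ of order $n$ is not isotopic to the table of a group. If $n$ is composite, any square given by Theorem~\ref{t:Ninf} will do, since a group of composite order has a non-trivial proper subgroup. If $n$ is prime, Theorem~\ref{t:two} gives a row-Hamiltonian square that is not isotopic to the table of $\Z_n$. This proves the claim.

For this $L$, no member of $\K$ is associative. By Lemma~\ref{l:contains}, every non-trivial member of $\V(L)$ is non-associative and has order at least $n$. Since $\K\subseteq\V(L)$, Lemma~\ref{l:closed} shows that $\V(L)$ is a Falconer variety whose smallest non-trivial member has order $n$.

Conversely, let $Q$ be a smallest non-trivial member of a Falconer variety $\V$, and let its order be $n$. Suppose that the table of $Q$ has a proper subsquare, with rows $R$, columns $C$ and symbols $Z$. Choose $a\in R$ and $b\in C$. For $x,y\in Z$ we have $x/b\in R$ and $a\backslash y\in C$, so $x\circ y\in Z$. The finite set $Z$ is therefore a subloop of $Q_{a,b}\in\V$, which contradicts the choice of $Q$.

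So the table of $Q$ is $N_\infty$, and $n\notin\{4,6\}$ by Theorem~\ref{t:Ninf}. Every $N_\infty$ square of order $2$, $3$ or $5$ is isotopic to the table of a cyclic group. (For order $5$ there are two isotopism classes, and the non-cyclic one has a subsquare of order $2$.) As $\V$ is closed under isotopy and contains no non-trivial group, we conclude that $n\ge7$.
\end{proof}

\section{Conclusion and further research}\label{s:conc}

Theorem~\ref{t:falc} gives a complete list of the finite orders in Falconer's problem. Unlike the varieties in~\cite{AW}, ours are specified by generators, and we do not give explicit defining identities for them.

Theorem~\ref{t:main} does not give a complete list. The natural goal, raised in~\cite{AW}, is a square with $\nu=4$ for every large prime order. We have neither proved nor disproved this, and the primes for which $-2$ is a primitive root remain open in general.

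For those primes, the formulae $2x-y$ and $2y-x$ cannot be combined in any non-trivial way. To see this, let $L$ be a Latin square over $\Z_p$ in which each entry is given by one of them, and put $S_x=\{d\ne0:L(x,x+d)=x-d\}$. Row $x$ is a permutation only if $-2S_x=S_x$. If $-2$ is a primitive root, it follows that each row uses just one formula. The same holds for each column, so $L$ is isotopic to the table of $\Z_p$ and is atomic. A different construction is therefore needed. We also know of no infinite family of Latin squares of composite order with $\nu=4$.

\begin{thebibliography}{99}

\bibitem{Albert} A.~A. Albert, Quasigroups. I, \emph{Trans. Amer. Math. Soc.} 54 (1943), 507--519.

\bibitem{AW} J.~Allsop and I.~M. Wanless, Row-Hamiltonian Latin squares and Falconer varieties, \emph{Proc. Lond. Math. Soc.} (3) 128 (2024); arXiv:2211.13826.

\bibitem{AWN} J.~Allsop and I.~M. Wanless, Latin squares without proper subsquares, arXiv:2310.01923.

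\bibitem{AW11} J.~Allsop and I.~M. Wanless, Perfect $1$-factorisations of $K_{11,11}$, arXiv:2506.02455.

\bibitem{BMW02} D.~Bryant, B.~M. Maenhaut and I.~M. Wanless, A family of perfect factorisations of complete bipartite graphs, \emph{J. Combin. Theory Ser. A} 98 (2002), 328--342.

\bibitem{BMW06} D.~Bryant, B.~M. Maenhaut and I.~M. Wanless, New families of atomic Latin squares and perfect $1$-factorisations, \emph{J. Combin. Theory Ser. A} 113 (2006), 608--624.

\bibitem{BS} S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CHN} N.~J. Cavenagh, C.~H\"am\"al\"ainen and A.~M. Nelson, On completing three cyclic transversals to a latin square, arXiv:0712.0233.

\bibitem{CS} Y.~Cheng and A.~Sgueglia, The perfect $1$-factorisation conjecture holds asymptotically, arXiv:2607.09459.

\bibitem{Falconer} E.~Falconer, Isotopy invariants in quasigroups, \emph{Trans. Amer. Math. Soc.} 151 (1970), 511--526.

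\bibitem{Hooley} C.~Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{Moree} P.~Moree, Artin's primitive root conjecture -- a survey, \emph{Integers} 12 (2012), 1305--1416.

\bibitem{Stewart} C.~L. Stewart, On divisors of Lucas and Lehmer numbers, \emph{Acta Math.} 211 (2013), 291--314.

\bibitem{W99} I.~M. Wanless, Perfect factorisations of bipartite graphs and Latin squares without proper subrectangles, \emph{Electron. J. Combin.} 6 (1999), R9.

\bibitem{W05} I.~M. Wanless, Atomic Latin squares based on cyclotomic orthomorphisms, \emph{Electron. J. Combin.} 12 (2005), R22.

\end{thebibliography}

\end{document}
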